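\documentclass[preprint]{elsarticle}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ct}{\tilde{c}}

\begin{document}
\begin{frontmatter}

\title{Equality of skew Schur functions for diagrams with symmetric ends}
\author{Claude}
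\date{Autonomous unpublished manuscript}

\begin{keyword}
skew Schur functions \sep skew-equivalence \sep ribbons \sep Toeplitz determinants
\MSC 05E05 \sep 15B05
\end{keyword}

\begin{abstract}
McNamara and van Willigenburg conjectured a description of all pairs of skew diagrams having the same skew Schur function. Their condition is known to be sufficient, and its necessity is open. We prove necessity for every connected diagram whose two ends agree over a stretch fifty times as long as its longest thick portion. Such diagrams can have arbitrarily many thick portions and arbitrarily large equivalence classes. We determine each class completely and show that its size is a power of $2$. The proof identifies the zeros of a skew Schur function with quotients of sparse polynomials.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Skew Schur functions are characters of symmetric and general linear groups, and they represent Richardson varieties in the cohomology of the Grassmannian. They also obey attractive rules of their own. The skew Pieri rule of Assaf and McNamara \cite{AsMc11} and the skew Littlewood--Richardson rule of Lam, Lauve and Sottile \cite{LLS11} expand products of skew Schur functions in terms of other skew Schur functions. Such expansions are not unique, because the skew Schur functions are linearly dependent. Even the simplest relations among them are not understood: when does $s_X = s_{X'}$ hold for two skew diagrams $X$ and $X'$?

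Billera, Thomas and van Willigenburg \cite{BTW06} answered this question for ribbons. Reiner, Shaw and van Willigenburg \cite{RSW07} reduced the general problem to connected diagrams and found many further equalities. McNamara and van Willigenburg \cite{McWi09} unified these through a composition of skew diagrams. They conjectured \cite[Conjecture~5.7]{McWi09} that every equality arises by writing $X$ as an iterated composition and rotating some of the factors through $180$ degrees, and that every equivalence class has size a power of $2$. Following work of Yeats \cite{Yea17}, Olson-Harris \cite{Ols24} proved that the conjectured condition is sufficient.

Much less is known about necessity. Partition shapes and multiplicity-free shapes are treated in \cite{Wil05,Gut09}. The closest result to ours is that of Jin and Li \cite{JiLi24}, who settle the diagrams that differ from a ribbon by exactly one block with two rows or two columns. Their classes have at most four elements.

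We prove the conjecture for diagrams having any number of thick portions, of any shapes and in any arrangement. Our one assumption is that the two ends of the diagram look alike over a distance that is large compared with a single thick portion. We do not prove the full conjecture, and our theorem does not contain that of \cite{JiLi24}.

The method is to study where $s_X$ vanishes. This happens when the series $\sum h_kz^k$ is a quotient of two polynomials whose supports are the boundary paths of $X$. Two diagrams with the same skew Schur function give two parametrizations of one hypersurface, and comparing first and second derivatives forces the paths to be periodic.

In Section~\ref{sec:prelims}, we encode diagrams by their boundary paths, and in Section~\ref{sec:main} we state the theorem. Section~\ref{sec:solutions} describes the zeros of skew Schur functions. In Section~\ref{sec:periods}, we show that the asymmetry of a diagram with a nontrivial equality is periodic. Section~\ref{sec:proof} extends this periodicity to the whole diagram and completes the proof. Section~\ref{sec:conclusion} discusses what remains open.

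\section{Preliminaries}\label{sec:prelims}

Our notation for symmetric functions is that of \cite{Mac95}. Write $X\sim X'$ if $s_X=s_{X'}$, and let $X^*$ denote the rotation of $X$ through $180$ degrees, so that $X\sim X^*$. If $X$ is connected and $X'\sim X$, then $X'$ is connected and has the same number of rows \cite[Section~6]{RSW07}. From now on, \emph{diagram} means connected skew diagram.

Let $X=\la/\mu$ have $\ell$ rows and no empty rows or columns, and number its diagonals $1,\ldots,N$ from the southwest. Put $l_i=\mu_i+\ell-i$ and $r_i=\la_i+\ell-i$. Row $i$ occupies diagonals $l_i+1,\ldots,r_i$, and the Jacobi--Trudi identity reads $s_X=\det(h_{r_i-l_j})$.

A \emph{slot} is a pair $s=(k,\varepsilon)$, with \emph{position} $k\in\{0,\ldots,N\}$ and \emph{side} $\varepsilon\in\{1,2\}$. Write $s+\si=(k+\si,\varepsilon)$. For a set $P$ of slots, let $P[i,j]$ be its part at positions $i,\ldots,j$. We identify $X$ with the set of slots
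\[
\{(l_i,1):1\le i\le \ell\}\ \cup\ \{(k,2):k\notin\{r_1,\ldots,r_\ell\}\},
\]
which records its two boundary paths. The \emph{height} of $P$ at $k$ is $\hgt_P(k)=|P[0,k]|-(k+1)$. Since $\hgt_X(k)$ counts the cells on diagonal $k+1$, the diagrams are exactly the sets whose height is positive at $0,\ldots,N-1$ and zero at $N$. Put
\[
(k,\varepsilon)^*=(N-k,3-\varepsilon), \qquad P^\perp=\{s:s^*\notin P\}.
\]
Then $X^*=X^\perp$.

Call $X$ \emph{$m$-thin} if, among any $m$ consecutive diagonals, at least one has a single cell. Thus ribbons are the $1$-thin diagrams. Fix $m<N$. A \emph{pattern} is a subset of an $m$-thin diagram that contains all the slots of that diagram at positions $0,\ldots,m$.

A \emph{closure} of a pattern $P$ is a position $k>0$ at which $\hgt_P$ is smaller than at all earlier positions. There are no slots of $P$ at a closure, and $N$ is always a closure. The other positive positions split into \emph{blocks}, the minimal intervals at whose end the height has returned to its running minimum. Each block has at most $m$ positions. The slots in a block with more than one position form, after translation, a diagram with fewer than $m$ diagonals.

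\begin{lemma}\label{lem:delete}
Let $P'\subseteq P$ be patterns. Every closure of $P$ is a closure of $P'$. The new closures of $P'$ can be matched bijectively with the slots of $P\setminus P'$ so that a slot at position $k$ is matched with a closure in $[k,k+m)$.
\end{lemma}

\begin{proof}
We have $\hgt_{P'}(k)=\hgt_P(k)-|(P\setminus P')[0,k]|$. So the number of new closures up to $k$ is at most the number of deleted slots up to $k$, with equality when $k$ ends a block of $P$. Match the two lists in increasing order.
\end{proof}

\section{The classification theorem}\label{sec:main}

We first recall the ribbon case, in which $\circ$ is the composition of ribbons from \cite{BTW06}.

\begin{theorem}[\cite{BTW06}]\label{thm:ribbons}
Let $\alpha=\alpha_1\circ\cdots\circ\alpha_k$ be the irreducible factorization of a ribbon. The ribbons equivalent to $\alpha$ are those obtained by replacing some of the $\alpha_i$ by $\alpha_i^*$. There are $2^\kappa$ of them, where $\kappa$ counts the $i$ with $\alpha_i\ne\alpha_i^*$.
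\end{theorem}

The compositions that we need have a short description in terms of slots.

\begin{definition}\label{def:frame}
A \emph{frame} consists of integers $q>w\ge0$, slots $o_1$ and $o_2$ on sides $1$ and $2$ whose positions sum to $w$, and a set $Z\subset\ZZ\times\{1,2\}$ of period $q$. The translates of $o_1$ and $o_2$ by $q\ZZ$ are the \emph{holes}. We require that $Z$ contain no holes, that it have $q-1$ slots in each period, and that $|Z[0,w]|=w$. For a ribbon $\alpha$ with $n$ cells, put
\[
\alpha\circ Z=Z[0,nq+w]\ \cup\ \{o_\varepsilon+kq:(k,\varepsilon)\in\alpha\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $X$ be an $m$-thin diagram with at least $50m$ diagonals, and suppose that $X$ and $X^*$ agree on their first $50m$ diagonals. Then either the equivalence class of $X$ is $\{X,X^*\}$, or $X=\alpha\circ Z$ for a frame $Z$ and a ribbon $\alpha$ with at least three cells, and the class consists of the distinct diagrams
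\[
\beta\circ Z \quad\text{and}\quad (\beta\circ Z)^*, \qquad \beta\sim\alpha .
\]
\end{theorem}

To translate into the language of \cite{McWi09}, let $E$ be the composition of a single cell with $Z$. Let $W$ consist of $Z[0,w]$ and the earlier of $o_1,o_2$, taking $o_1$ in a tie; if $w=0$, let $W$ be empty. Then $W$ lies in the top and bottom of $E$. Tracing boundaries shows that the two ways of filling an interior pair of holes produce $E\amalg_WE$ and $E\cdot_WE$. Hence $\alpha\circ Z=\alpha\circ_WE$, except that the horizontal and vertical steps of $\alpha$ are interchanged when $o_2$ is the earlier hole. This interchange respects equivalence of ribbons.

Hypotheses I--IV of \cite{McWi09} hold for the following reasons. On each of its diagonals, $W$ is as thick as the thinner end of $E$. We have $q>w$. Removing either copy of $W$ leaves a connected diagram. Finally, in an amalgamation, the diagonals just before and just after a copy of $W$ have one cell each. Since $(\beta\circ_WE)^*=\beta^*\circ_{W^*}E^*$, Theorems~\ref{thm:ribbons} and~\ref{thm:main} give the conjectured description.

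\begin{corollary}\label{cor:main}
Let $X$ be as in Theorem~\ref{thm:main}. Then $X$ has a factorization $(\alpha_1\circ\cdots\circ\alpha_k)\circ_WE$, possibly with $k=0$, such that the diagrams equivalent to $X$ are exactly those obtained by rotating some of the factors. Their number is a power of $2$.
\end{corollary}

\begin{example}
Write $\mathsf u$, $\mathsf v$, $\mathsf h$ or $\mathsf d$ for a position having both slots, only side $1$, only side $2$, or neither. Take $w=1$, $o_1=(0,1)$ and $o_2=(1,2)$. The ribbons $\mathsf{uvhd}\sim\mathsf{uhvd}$ give
\[
\mathsf{uh}\,O\,\mathsf{ud}\,O\,\mathsf{hh}\,O\,\mathsf{hd}
\ \sim\
\mathsf{uh}\,O\,\mathsf{hh}\,O\,\mathsf{ud}\,O\,\mathsf{hd},
\]
where $O$ is any word in $\mathsf v$, $\mathsf h$ and $\mathsf{ud}$. Each $\mathsf{ud}$ is a $2\times2$ square, so these diagrams are $2$-thin. Theorem~\ref{thm:main} applies whenever $O$ begins and ends with $\mathsf h^{98}$, whatever lies between and whichever ribbon is used.
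\end{example}

\section{Sparse solutions}\label{sec:solutions}

Let $R=\mathbb{C}[z]/(z^{N+1})$. The \emph{order} of a nonzero element is its least exponent, and the element is \emph{monic} if its lowest coefficient is $1$. The slots form a basis of $R^2$, and we write $S_P$ for the span of $P$. For the form
\[
\omega(x,y)=[z^N](x_1y_2-x_2y_1),
\]
the annihilator of $S_P$ is $S_{P^\perp}$.

Given a unit $H=\sum h_kz^k$ of $R$, put $e(x)=x_2-Hx_1$ and
\[
\Sol(P)=\{v\in R:(v,Hv)\in S_P\}.
\]
For a diagram $X$, the determinant of $e:S_X\to R$ is, up to sign, the Jacobi--Trudi determinant $s_X(H)$. Call $H$ \emph{regular} if $s_C(H)\ne0$ for all diagrams $C$ with fewer than $m$ diagonals. This condition involves only $h_0,\ldots,h_{m-1}$, and we assume it throughout.

For a pattern $P$, let $P^\circ=P\setminus\{(0,1)\}$. On $S_{P^\circ}$, the map $e$ is block triangular with invertible diagonal blocks. Therefore:
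\begin{equation}\label{equ:triangular}
\parbox{0.86\textwidth}{$e$ is injective on $S_{P^\circ}$, the orders in its image are the non-closures of $P$, and $\ord\, e(x)-m<\ord\, x\le\ord\, e(x)$.}
\end{equation}
For a diagram $X$, the same triangular form shows that the coefficient of $h_N$ in $s_X$ is, up to sign, the product of the $s_C$ over the blocks $C$ of $X$. The largest indices occurring in $s_X$ and in this coefficient show that a diagram equivalent to $X$ has $N$ diagonals, and is $m$-thin if $X$ is.

Let $\V(P)$ be the set of regular $H$ with $\Sol(P)\ne0$. For such $H$, there is a unique solution $v_P$ with constant term $1$, and we put $\xi_P=(v_P,Hv_P)$. The map $H\mapsto\xi_P$ identifies $\V(P)$ with a dense open subset of $\{\xi\in S_P:\xi_1(0)=1\}$. If $\rho$ is the first closure of $P$, then every regular series modulo $z^\rho$ occurs in $\V(P)$. For a diagram, $\V(X)$ is the set of regular zeros of $s_X$.

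We write tangent vectors as $\delta H=hH$. The derivative $\delta\xi_P$ is then the unique $x\in S_{P^\circ}$ with $e(x)=hHv_P$, and
\begin{equation}\label{equ:derivative}
\delta\xi_P=D_P(h)\,\xi_P+(0,hHv_P), \qquad\text{where } D_P(h)=\delta v_P/v_P .
\end{equation}
By \eqref{equ:triangular}, $D_P$ lowers orders by less than $m$. Since $[z^N]\varphi\, e(x)=\omega((\varphi,H\varphi),x)$, the annihilator of the tangent space under $(h,h')\mapsto[z^N]hh'$ is $Hv_P\,\Sol(P^\perp)$. Its orders are the numbers $N-\rho$, for $\rho$ a closure of $P$.

Call patterns $P$ and $Q$ \emph{matched} if $\V(P)=\V(Q)$. They then have the same closures and the same tangent space $T$, and comparing annihilators gives
\begin{equation}\label{equ:common}
\cS:=\Sol(Q^\perp)/v_P=\Sol(P^\perp)/v_Q .
\end{equation}
With $\langle f\rangle=[z^N]Hv_Pv_Qf$, the space $\cS$ is the annihilator of $T$ under $\langle hh'\rangle$. Applying \eqref{equ:common} to equivalent diagrams $X\sim X'$ gives
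\begin{equation}\label{equ:product}
v_Xv_{X^*}=v_{X'}v_{X'^*}\qquad\text{on }\V(X).
\end{equation}
The next identity is the source of all our periodicity.

\begin{lemma}\label{lem:skew}
Let $P$ and $Q$ be matched, and put $g=D_Q-D_P$. For $\psi\in\cS$ and $h,h'\in T$, we have
\[
\langle\psi\,(h\,g(h')+h'g(h))\rangle=0.
\]
\end{lemma}

\begin{proof}
The dimension of $\cS$ is constant on $\V(P)$, so $\psi$ extends to a local section. Differentiate $\psi\xi_P\in S_{Q^\perp}$ and $\xi_Q\in S_Q$ in the direction $h$, and pair the results under $\omega$. By \eqref{equ:derivative}, we obtain $\langle h\,\delta\psi-\psi h\,g(h)\rangle=0$. Interchanging $P$ and $Q$ gives $\langle h\,\delta\psi+\psi h\,g(h)\rangle=0$. Subtract and polarize.
\end{proof}

For an $m$-thin diagram $A$ with $N_A\le N$ diagonals, adjoining all slots $(k,2)$ with $k\ge N_A$ removes the closure. This defines $v_A$ and $D_A$ for every regular $H$.

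\begin{lemma}\label{lem:collinear}
Let $A_0,A_1,A_2$ be $m$-thin diagrams with at least $L$ diagonals, and let $t_0,t_1,t_2$ be distinct numbers. Suppose that, for every regular $H$, there are $F,F'\in R$ with $\log v_{A_i}\equiv F+t_iF' \pmod{z^L}$ for all $i$. Then $A_0$, $A_1$ and $A_2$ have the same slots at positions at most $L-m$.
\end{lemma}

\begin{proof}
Differentiate $\xi_A\in S_A$ twice along $He^{\epsilon h}$. The second derivative of $\log v_A$ is found to be
\[
D_A\bigl(h^2+2hD_A(h)\bigr)-D_A(h)^2 .
\]
Both $D_{A_i}$ and this second derivative are affine in $t_i$ modulo $z^L$. Put $f=(D_{A_1}-D_{A_0})/(t_1-t_0)$. The term quadratic in $t_i$ must vanish modulo $z^{L-m+1}$, and polarizing it gives
\[
f(x)f(y)\equiv f\bigl(xf(y)+yf(x)\bigr)\pmod{z^{L-m+1}}.
\]

Suppose that $[z^k]f(z^\rho)\ne0$ for some $k\le L-m$ and $\rho\ge k$. Choose $k$ least and then $\rho$ greatest, so that $f(z^\rho)$ has order $k$. Take $x=z^\rho$ and $y=z^{\rho-k}$. As $f(y)$ has no constant term, only $f(yf(x))$ contributes to the coefficient of $z^k$, and its contribution is nonzero. This is a contradiction. So $f$ raises orders, modulo $z^{L-m+1}$.

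Let $1\le k\le L-m$. If $(k,1)\in A_0$, then $h=z^k/v_{A_0}$ has $D_{A_0}(h)=-h$. Hence $D_{A_1}(h)$ has order $k$, and $(k,1)\in A_1$. If $(k,2)\in A_0$, then $h=z^k/(Hv_{A_0})$ has $D_{A_0}(h)=0$. Hence $D_{A_1}(h)+h$ has order $k$, and $(k,2)\in A_1$. The lemma follows by symmetry.
\end{proof}

One direction of the following result is a special case of the sufficiency theorem of \cite{Ols24}. We include both directions, since the proof is short.

\begin{proposition}\label{prop:compose}
Let $\alpha$ and $\beta$ be ribbons with $n$ cells and equally many rows. Suppose that $X=\alpha\circ Z$ is an $m$-thin diagram. Then so is $X'=\beta\circ Z$, and $X\sim X'$ if and only if $\alpha\sim\beta$.
\end{proposition}

\begin{proof}
The blocks of $X'$ are those of $X$ in another order. So $X'$ is an $m$-thin diagram, and the coefficients of $h_N$ in $s_X$ and $s_{X'}$ agree up to sign. Thus $X\sim X'$ if and only if $\V(X)\subseteq\V(X')$, and likewise for $\alpha$ and $\beta$.

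Take a generic $\xi\in S_X$. Its coordinates at the holes form a generic $\zeta\in S_\alpha$, in the variable $t=z^q$. There is a series $\gamma(t)$ with constant term $1$ such that $\gamma\zeta$ is supported on $\beta$, apart from a coordinate $\epsilon$ at $(n,2)$. Here $\epsilon$ vanishes identically if and only if $\alpha\sim\beta$.

Since $Z$ has period $q$, the vector $\gamma(z^q)\xi$ is supported on $X'$, apart from the coordinate $\epsilon$ at $o_2+nq$. If $\epsilon=0$, then $\V(X)\subseteq\V(X')$. Conversely, if $X\sim X'$, then $\xi_{X'^*}$ exists and is generically nonzero at every slot of $X'^*$. From $\omega(\gamma(z^q)\xi,\xi_{X'^*})=0$ we get $\epsilon=0$.
\end{proof}

\section{A periodic asymmetry}\label{sec:periods}

For this section and the next, fix $X$ as in Theorem~\ref{thm:main}, and write $Y=X^*$.

\begin{lemma}\label{lem:union}
If $X'\sim X$ and $Y'=X'^*$, then $X\cup Y=X'\cup Y'$ and $X\cap Y=X'\cap Y'$.
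\end{lemma}

\begin{proof}
We have $v_X\equiv v_Y\pmod{z^{49m}}$. By \eqref{equ:product} and Lemma~\ref{lem:collinear}, the four diagrams agree up to position $48m$. Their intersection is therefore a pattern, and we choose $H$ in its variety. All four solutions then coincide, so differentiating \eqref{equ:product} gives
\[
\delta\xi_X+\delta\xi_Y=\delta\xi_{X'}+\delta\xi_{Y'}.
\]
Suppose that $s\in X$ lies in neither $X'$ nor $Y'$, and choose the direction with $\delta\xi_X=s$. Then $\delta\xi_Y$ has coordinate $-1$ at $s$, so $s\in Y$. But in that case $\delta\xi_Y=s$ by \eqref{equ:triangular}, a contradiction. The first equality follows by symmetry, and the second by applying $\perp$.
\end{proof}

If $X=Y$, Lemma~\ref{lem:union} already proves the theorem. Otherwise, let $a\ge50m$ be the first position at which $X$ and $Y$ differ. Interchanging them if necessary, choose $s_0\in X\setminus Y$ at position $a$. Let $X=X_1,\ldots,X_r$ be the members of the class that contain $s_0$. By Lemma~\ref{lem:union}, the other members are the $Y_i=X_i^*$. We may assume that $r\ge2$. Put
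\[
P_0=\bigcap_i X_i,\qquad Q_0=\bigcap_i Y_i,\qquad G=(P_0\setminus Q_0)\cup(Q_0\setminus P_0).
\]
By \eqref{equ:product}, the $v_{X_i}$ coincide exactly when the $v_{Y_i}$ do, so $P_0$ and $Q_0$ are matched. Lemma~\ref{lem:union} shows that $P_0\cap Q_0=X\cap Y$, and that each of the sets
\[
P_0\setminus Q_0,\qquad Q_0\setminus P_0,\qquad X\setminus P_0,\qquad Y\setminus Q_0
\]
is invariant under $s\mapsto s^*$. The first slot of $G$ is at position $a$.

Call a matched pair $(P,Q)$ \emph{admissible} if it is obtained by deleting from both $P_0$ and $Q_0$ the same slots of $P_0\cap Q_0$, all at positions greater than $a/2$. Fix such a pair and a point $H\in\V(P\cap Q)$, so that $\xi_P=\xi_Q=:\xi$. Let $\cG=g(T)$, and let $\cT$ be the annihilator of $\ker g$. Let $J$ and $\Sigma$ be the sets of orders of $\cG$ and $\cS$.

Since $g(h)\xi=\delta\xi_Q-\delta\xi_P$, the kernel of $g$ is the tangent space of $\V(P\cap Q)$. The orders of $\cT$ are therefore $N$ minus the closures of $P\cap Q$. Also $\dim\cG=|P_0\setminus Q_0|$, so $\cG$ is the same for all admissible pairs to which $H$ belongs.

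\begin{lemma}\label{lem:separate}
With this notation, the following hold.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item We have $\cT=\cS\oplus\cG$ and $\cS\cG\subseteq\cT$.
\item If $G$ has a slot at position $k$, then $J$ meets $(k-m,k]$. If $j\in J$, then $G$ has a slot in $[j,j+m)$, and some $g(h)$ with $\ord\, h\ge j$ has order $j$.
\item If $j\in J$, then $P$ has no closure in $[j,j+a/2)$, and $\Sigma$ does not meet $(j-m,j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Taking $h'\in\ker g$ in Lemma~\ref{lem:skew} gives $\cS\cG\subseteq\cT$, and $1\in\cS$. Suppose that $g(h)\in\cS$. Then $g(h)\xi$ is supported on $P^\perp$, which is disjoint from $P\setminus Q$. So $\delta\xi_P\in S_Q$ and $g(h)=0$. Counting dimensions gives the direct sum.

(b) Every element of $\cG$ arises from a direction in which $\delta\xi_P$ is supported on $P\setminus Q$. If the first slot of this support is at position $k$, then $\ord\, h\ge k$. By \eqref{equ:triangular}, the order of $\delta\xi_Q-\delta\xi_P$ lies in $(k-m,k]$. Slots of $Q\setminus P$ are treated in the same way.

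(c) If $\rho\ge j$ is a closure of $P$, then $N-\rho+j$ is an order of $\cT$ by (a). So $\rho-j$ is a closure of $P\cap Q$, and $\rho-j>a/2$. Next suppose that $N-\rho\in\Sigma$ lies in $(j-m,j]$. By (b) and the symmetry of $G$, some $j'\in J$ lies in $(N-j-2m,N-j]$. Then $0\le\rho-j'<3m$, contradicting the first assertion.
\end{proof}

Thus the orders of $\cT$ form the disjoint union of $J$ and $\Sigma$, and $J$ does not depend on $H$. Its least element $j_0$ satisfies $a-m<j_0\le a$. Choose a basis $(\varphi_j)_{j\in J}$ of $\cG$ with $\varphi_j$ monic of order $j$, and write
\[
g(h)=\sum_{j,j'\in J}c_{jj'}\,\varphi_j\,\langle\varphi_{j'}h\rangle .
\]
The matrix $(c_{jj'})$ is the same for all admissible pairs to which $H$ belongs. It is skew-symmetric, by Lemma~\ref{lem:skew} with $\psi=1$.

There is an $h\in T$ of order $N-j'$ with $\langle\varphi_ih\rangle=\delta_{ij'}$ for all $i$. Since $g$ lowers orders by less than $m$, we deduce that
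\begin{equation}\label{equ:band}
c_{jj'}=0\quad\text{unless}\quad j+j'>N-m .
\end{equation}
Call $(j,j')$ a \emph{corner} if $c_{jj'}$ is the only nonzero entry $c_{ii'}$ with $i\le j$ and $i'\le j'$. For $0\le t<m$, let $c_t(j)=c_{j,N-t-j}$ if this entry is at a corner, and let $c_t(j)=0$ otherwise. By Lemma~\ref{lem:separate}(b), each row $j\in J$ has a nonzero entry with $j+j'\le N$. Hence
\begin{equation}\label{equ:near}
\text{for each $j\in J$, some $c_t(i)$ with $j-m<i\le j$ is nonzero.}
\end{equation}

Let $\psi\in\cS$ be monic of order $\si$. Let $M:\cG\to\cG$ be multiplication by $\psi$ followed by projection along $\cS$. Then $M\varphi_j$ has order at least $j+\si$, and it is monic of that order when $j+\si\le N$ and $j+\si\notin\Sigma$. Lemma~\ref{lem:skew} becomes
\begin{equation}\label{equ:commute}
\sum c_{jj'}\,M\varphi_j\otimes\varphi_{j'}=\sum c_{jj'}\,\varphi_j\otimes M\varphi_{j'} .
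\end{equation}

\begin{lemma}\label{lem:reflect}
Let $\rho$ be a closure of $P$. If $c_t(j)\ne0$, $j\le\rho$, and $\rho-j$ is not a closure of $P$, then $c_t(\rho-t-j)=-c_t(j)$.
\end{lemma}

\begin{proof}
Put $\si=N-\rho$ and $j'=N-t-j$. The left side of \eqref{equ:commute} has a corner at $(j+\si,j')$ with value $c_t(j)$, and hence so does the right side. So $c$ has a corner $(i,l)$ with $i\le j+\si$ and $l+\si\le j'$. By \eqref{equ:band}, $l+\si>j'-m$, so $l+\si\notin\Sigma$ by Lemma~\ref{lem:separate}(c). The right side therefore has the nonzero entry $c_{il}$ at $(i,l+\si)$. This forces $(i,l)=(j+\si,j'-\si)$ and $c_{il}=c_t(j)$. Now use skew-symmetry.
\end{proof}

We next show that these reflections generate a period. The argument is in the spirit of the greatest common divisor argument of \cite{BTW06}.

For $0\le w<2m$, say that $c$ is \emph{$(p,w)$-periodic on $[0,N']$} if there are $p$-periodic sequences $\ct_t$ on $\ZZ$ such that:
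\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $\ct_t(w-t-j)=-\ct_t(j)$ for all $t$ and $j$;
\item $j_0$ is the least $j\ge0$ at which some $\ct_t(j)$ is nonzero;
\item $c_t(j)=\ct_t(j)$ whenever $0\le j\le N'$ and $j+t\not\equiv w\pmod p$.
\end{enumerate}
Conditions (i) and (ii) imply that $p\ge2j_0-w>a$, and that $\ct_t$ vanishes within distance $j_0-2m$ of $p\ZZ$.

\begin{lemma}\label{lem:period}
Let $c_t(j)$, for $0\le t<m$, be sequences whose first nonzero entry is at $j_0$. Let $\cC=\{\rho_1<\cdots<\rho_u=N'\}$, where $u\ge2$ and $\rho_1\ge j_0$. Assume the following.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item Each $\rho\in\cC\setminus\{N'\}$ has a partner $\rho'\in\cC$ with $N'\le\rho+\rho'<N'+2m$.
\item If $\rho\in\cC$, $c_t(j)\ne0$ and $j\le\rho$, then $c_t(\rho-t-j)=-c_t(j)$, provided that $\rho=N'$ or $\rho-j\notin\cC$.
\end{enumerate}
Put $p=\gcd\{N'-\rho:\rho\in\cC\}$. Then for some $w<2m$, we have $\cC\subset w+p\ZZ$, and $c$ is $(p,w)$-periodic on $[0,N']$.
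\end{lemma}

\begin{proof}
Put $b=N'-\rho_{u-1}$ and $w=\rho_1-b$. By (a), $0\le w<2m$. Reflection at $\rho_1$ has no exceptions. It shows that $c$ on $[0,\rho_1]$ is the restriction of a $b$-periodic $\ct$ satisfying (i) and (ii).

Let $p_k=\gcd(\rho_1-w,\ldots,\rho_k-w)$, so that $p_1=b$ and $p_u=p$. Suppose that $\ct$ has period $p_k$, and put $\rho=\rho_{k+1}$. Congruences below are modulo $p_k$.

We first claim that $c_t(j)=\ct_t(j)$ whenever $0\le j\le\rho-2m$ and $j+t\not\equiv w$. This is known for $j<b$, so let $j\ge b$ and use induction on $j$. If $c_t(j)\ne0$, reflect at $N'$ and then at $\rho_{u-1}$. The second step is allowed because $j+t-b$ is less than $\rho$ and not congruent to $w$, so it is not in $\cC$. Thus $c_t(j)=c_t(j-b)=\ct_t(j)$. If instead $\ct_t(j)\ne0$, reflect $j-b$ at $\rho_{u-1}$ and then at $N'$ to obtain the same conclusion. This could fail only if $N'-j\in\cC$. But its partner would then lie in $[j,j+2m)$ and be congruent to $w$, forcing $\ct_t(j)=0$. The claim follows.

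Now put $d=\rho-w$. Suppose that $\ct_t(j)\ne0$ and $j\not\equiv d$, and take $j$ in $[0,p_k)$. Then $\rho-j\notin\cC$. Reflecting at $\rho$ and using the claim and (i) gives
\begin{equation}\label{equ:step}
\ct_t(j-d)=\ct_t(j).
\end{equation}
Suppose that $\ct_t(d)=\theta\ne0$. Then $\ct_t(w-t-d)=-\theta$. A position with value $-\theta$ is not congruent to $d$, so \eqref{equ:step} gives $\ct_t(w-t-id)=-\theta$ for all $i\ge1$. Taking $i=p_k$ contradicts $\ct_t(w-t)=-\ct_t(0)=0$. So \eqref{equ:step} holds whenever $\ct_t(j)\ne0$, and $\ct$ has period $p_{k+1}$.

The last step of the induction gives (iii) for $j\le N'-2m$. For larger $j$, both sides vanish.
\end{proof}

The closures of $P_0$ have partners, by Lemma~\ref{lem:delete} and the symmetry of $X\setminus P_0$. So Lemmas~\ref{lem:reflect} and~\ref{lem:period} apply to $(P_0,Q_0)$, with $N'=N$. They give a value of $w$, which we now fix.

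Put $I=X[0,a-2m]$. Let $p$ be the least positive integer such that all closures of $P_0$ are congruent to $w$ modulo $p$, and $c$ is $(p,w)$-periodic on $[0,N]$ for every $H\in\V(I)$. Write $N=np+w$.

\section{Periodicity of the diagram}\label{sec:proof}

So far we control only the slots at which $X$ differs from its rotation. To reach the others, we first show that the neighborhood of each closure looks like the two ends of $X$. Define
\[
\Omega=\{o\in X[0,w]:o+np\notin X\}.
\]

\begin{lemma}\label{lem:window}
Let $(P,Q)$ be admissible, with $I\subseteq P\cap Q$ and all closures congruent to $w$ modulo $p$. Let $N'=n'p+w$ be a closure such that $z^{N-N'}\in\cS$ throughout $\V(P)$. Let $K\subseteq\{1,\ldots,n'-1\}$ have at least two elements and be invariant under $k\mapsto n'-k$. Suppose that $kp+w$ is a closure for every $k\in K$. Then the following hold for $k\in K$.
\begin{enumerate}
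\renewcommand{\theenumi}{\alph{enumi}}
\item The translates of $P^\perp$ and $Q^\perp$ by $-(n-k)p$ agree with $X$ at positions $0,\ldots,a-8m$.
\item A slot $o$ at a position in $[0,w]$ lies in $\Omega$ if and only if $o+kp\notin P$ and $o+kp+N-N'\in Q^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\in\V(I)$, and put $\chi_j=\sum_{j'}c_{jj'}\varphi_{j'}$. Choose $t$ with $\ct_t(j_0)\ne0$. For $j=j_0+ip$ with $0\le i<n$, the series $\chi_j$ has order $N-t-j$. Let $x_i$ be the logarithm of $\chi_j$ divided by its lowest term. By \eqref{equ:near} and periodicity, $J$ has no element strictly between $ip+3m$ and $j$.

Let $\psi\in\cS$ be monic of order $\si$, where $i+\si/p<n$. In \eqref{equ:commute}, compare the coefficients of $\varphi_{j+\si}$ in the first factor. On the left we get $\chi_j$, plus multiples of rows $\chi_{i'}$ with $i'\le ip+3m$. By \eqref{equ:band}, these rows have order greater than $N-ip-4m$. On the right we get $\psi\chi_{j+\si}$, minus an element of $\cS$. The order of that element is a multiple of $p$, and so is at least $N-ip-w$. Hence
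\begin{equation}\label{equ:tails}
\log(\psi/z^\si)\equiv x_i-x_{i+\si/p}\pmod{z^{a-5m}} .
\end{equation}

Taking $\psi=z^{N-N'}$ gives $x_{i+n-n'}\equiv x_i$ for $i<n'$. For $k\in K$, let $y_k$ be the left side of \eqref{equ:tails} for $\si=N-N'+kp$. Then $y_k\equiv x_i-x_{i+k}$ for $0\le i<n'-k$. Summing over $i$, we find
\[
(n'-k)\,y_k\equiv\sum_{i<k}x_i-\sum_{n'-k\le i<n'}x_i\equiv k\,y_{n'-k}.
\]

Closures are more than $a$ apart. So the part of $Q^\perp$ beginning at $\si$ agrees, over more than $a-m$ positions, with the beginning of an $m$-thin diagram $A_k$. As $\psi\xi\in S_{Q^\perp}$, we have $\log v_{A_k}\equiv\log v_X+y_k$. Every regular series modulo $z^{a-3m}$ occurs in $\V(I)$. So for $k\ne n'/2$, Lemma~\ref{lem:collinear} applies to $X$, $A_k$ and $A_{n'-k}$, with parameters $0$, $k$ and $n'-k$. These three diagrams agree up to position $a-6m$, and $y_k\equiv0\pmod{z^{a-7m}}$.

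If $k=n'/2$, choose another $k'\in K$. Modulo $z^{a-7m}$, the sequence $x_0,\ldots,x_{n'-1}$ is invariant under rotation by $k'$. So is the cyclic sequence $x_i-x_{i+k}$, which equals $y_k$ on its first half and $-y_k$ on its second. Thus $y_k\equiv0$. Lemma~\ref{lem:collinear} with $F'=0$ shows that $A_k$ agrees with $X$ up to position $a-8m$.

The same argument applies to $P^\perp$, which proves (a). Since $X$ and $Y$ agree on this range, the statement for $P^\perp$ shows that $o+kp\in P$ if and only if $o+np\in X$. The statement for $Q^\perp$, applied to $n'-k$, shows that $o+kp+N-N'\in Q^\perp$ if and only if $o\in X$. This proves (b).
\end{proof}

Apply Lemma~\ref{lem:window} to $(P_0,Q_0)$, with $N'=N$. The set $Q_0^\perp\setminus P_0$ is the disjoint union of $X\setminus P_0$ and $Y\setminus Q_0$. By Lemma~\ref{lem:delete}, each of these has one slot for each closure $kp+w<N$. That slot lies at most $m$ positions before $kp+w$. Applying the same fact to its image under $*$ shows that it is not before $kp$. By part (b), we conclude that $|\Omega|=2$ and
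\begin{equation}\label{equ:base}
Q_0^\perp\setminus P_0=\{o+kp:o\in\Omega,\ kp+w<N\text{ a closure of }P_0\}.
\end{equation}

Call an admissible pair $(P,Q)$ \emph{good} if $I\subseteq P\cap Q$, all its closures are congruent to $w$ modulo $p$, and
\[
X[0,a-8m]+(N-\rho)\subseteq P^\perp\cap Q^\perp
\]
for every closure $\rho<N$. Thus $(P_0,Q_0)$ is good. The following operation on good pairs is modeled on the transform used by Dyson \cite{Dys45} for sums of sets of integers.

\begin{proposition}\label{prop:cut}
Let $(P,Q)$ be good, let $N'<N$ be a closure, and put $\si=N-N'$. Define
\[
\Delta=\{s\in P[0,N']:s+\si\notin Q^\perp\}, \qquad P'=P\setminus\Delta, \qquad Q'=Q\setminus\Delta .
\]
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item The pair $(P',Q')$ is admissible. The set $\Delta$ is invariant under $s\mapsto(s+\si)^*$, and has no slot within distance $a-8m$ of $0$ or $N'$.
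\item If $N'\ge2p+w$, then $(P',Q')$ is good. Its new closures are the $kp+w$ with $k$ in a set $K$ that is empty or satisfies the hypotheses of Lemma~\ref{lem:window} for $(P',Q')$. Every slot of $\Delta$ has the form $o+kp$, with $o\in\Omega$ and $k\in K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Define $\Delta'$ in the same way, with $P$ and $Q$ interchanged. The map $s\mapsto(s+\si)^*$ interchanges $\Delta$ and $\Delta'$. Neither set has a slot at a position at most $a-8m$, because $(P,Q)$ is good. By \eqref{equ:common},
\[
\V(P\setminus\Delta)=\{H\in\V(P):z^\si\in\cS\}=\V(Q\setminus\Delta').
\]

It remains to prove that $\Delta=\Delta'$, and for this it suffices to show that both lie in $P\cap Q$. Suppose that $s\in\Delta\setminus Q$. Choose $H\in\V(X[0,a-8m])$, and extend $z^\si$ to a local section $\psi$ of $\cS$ over $\V(P)$. Differentiate in the direction with $\delta\xi_P=s$, and put $y=\delta\xi_Q$. We get
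\[
z^\si s+\delta\psi\,\xi\in S_{Q^\perp},\qquad z^\si y+\delta\psi\,\xi\in S_{P^\perp}.
\]
The first relation shows that $\delta\psi\,\xi$ has coordinate $-1$ at $s+\si$. As $y$ vanishes at $s$, the second shows that $s+\si\in P^\perp$. Hence $z^\si(y-s)+\delta\psi\,\xi$ lies in $S_{P^\perp}$. It is a multiple of $\xi$, so by \eqref{equ:common} it also lies in $S_{Q^\perp}$. Yet its coordinate at $s+\si$ is $-2$, a contradiction. The same argument applies to $\Delta'$.

(b) We may assume that $\Delta\ne\emptyset$. Its symmetry interchanges the two sides, so it has at least two slots. Let $\cC_1$ be the set of new closures. By Lemma~\ref{lem:delete}, each $\rho\in\cC_1$ has a partner $\rho'\in\cC_1$ with $N'\le\rho+\rho'<N'+2m$.

Suppose that $\rho<j_0$. Then $\rho>a-8m$, and for $t$ with $\ct_t(j_0)\ne0$, the partner $\rho'$ lies within $11m$ positions after $N'-t-j_0\in J$. This contradicts Lemma~\ref{lem:separate}(c). So all new closures are at least $j_0$, and $I\subseteq P'\cap Q'$.

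For any $H\in\V(I)$, apply Lemma~\ref{lem:period} to $\ct$, restricted to $j\ge0$, with
\[
\cC=\cC_1\cup\{p+w,\ 2p+w,\ \ldots,\ N'\}.
\]
We check its hypothesis (b). Reflections at the numbers $kp+w$ hold by (i). Now let $\rho\in\cC_1$, $\ct_t(j)\ne0$, $j\le\rho$ and $\rho-j\notin\cC$. Lemma~\ref{lem:reflect} gives $c_t(\rho-t-j)=-\ct_t(j)$. Moreover $\rho-j\ne w$ by Lemma~\ref{lem:separate}(c). So $\rho-j\not\equiv w\pmod p$, and this entry of $c$ is also an entry of $\ct$.

Lemma~\ref{lem:period} yields a divisor $p'>a$ of $p$, independent of $H$, such that $\ct$ is $(p',w)$-periodic on $[0,N']$. Then $c$ is $(p',w)$-periodic on $[0,N]$. By minimality $p'=p$, so $\cC_1\subset w+p\ZZ$.

Lemma~\ref{lem:window} now applies, and its part (a) shows that $(P',Q')$ is good. As in the derivation of \eqref{equ:base}, each $s\in\Delta$ lies at a position in $[kp,kp+w]$ for some $k\in K$. Since $s\notin P'$ and $s+\si\in Q'^\perp$, Lemma~\ref{lem:window}(b) gives $s-kp\in\Omega$.
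\end{proof}

We say that $(P',Q')$ is obtained by \emph{cutting at $N'$}. Repeated cutting produces the frame.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a good pair, let $q$ be the greatest common divisor of the numbers $\rho-w$, as $\rho$ runs over the closures. Starting from $(P_0,Q_0)$, cut at any closure $N'$ with $2q+w\le N'<N$ and $\Delta\ne\emptyset$. Repeat until no such closure remains. Let $(P,Q)$ be the final pair, and let $q$ now denote the final value.

Call the slots of $\Omega+q\ZZ$ \emph{holes}. By \eqref{equ:base} and Proposition~\ref{prop:cut}, the set $Q^\perp\setminus P$ consists of holes. Since $P\subseteq X_i\subseteq Q^\perp$, all the $X_i$ have the same set $Z_0$ of slots that are not holes. If $N-\si\ge2q+w$ is a closure of $P$, then
\begin{equation}\label{equ:closed}
Z_0[0,N-\si]+\si\subseteq Z_0 .
\end{equation}
We show that $Z_0$ has period $q$.

Let $b+w$ be the first closure of $P_0$, and put $b'=np-b$. Then $b'+w$ is also a closure, and $b'>b\ge q$. So \eqref{equ:closed} holds for $\si=b$. It also holds for $\si=b'$: directly if $b\ge2q$, and by iterating the shift by $b$ if $b=q$.

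To reverse the inclusion for $b'$, cut $(P_0,Q_0)$ at $b+w$, obtaining $\Delta$ and $(P',Q')$. By \eqref{equ:closed}, the set $\Delta$ consists of holes. If $b=q$, it is empty by Proposition~\ref{prop:cut}(a). Otherwise, Proposition~\ref{prop:cut}(b) applies. In either case, heights give
\[
|P'[0,b+w]|=b+w+1-|\Delta|,\qquad |Q'^\perp[b',N]|=b+w+1+|\Delta|.
\]
The translate of the first set by $b'$ lies in the second. By Lemma~\ref{lem:window}(b), each of the $|\Delta|$ new closures contributes two holes to the difference, and this exhausts it. Therefore
\[
Z_0[0,b+w]+b'=Z_0[b',N].
\]
Together with \eqref{equ:closed} for $\si=b$, this shows that $Z_0[0,np-1]$ is mapped into itself, and so onto itself, by rotation through $b$ modulo $np$. It also shows that $Z_0[np,N]=Z_0[0,w]+np$. So $Z_0$ has period $\gcd(b,np)$.

Observe that if $Z_0$ has period $q'$, and \eqref{equ:closed} holds for some $\si$ with $N-\si\ge q'$, then $Z_0$ has period $\gcd(q',\si)$. Applying this to the closures of $P_0$, all of which are at least $b$, we see that the initial value of $q$ is a period.

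Now consider one of the cuts, made at $N'\ge2q'+w$ when the current value $q'$ is known to be a period. The new closures come in pairs with sum $N'+w$, and the larger member $\rho$ of each pair is at least $q'+w$. If $\rho\not\equiv w\pmod{q'}$, then $q\le q'/2$, so \eqref{equ:closed} holds for $\si=N-\rho$. Hence the next value is also a period. By induction, $Z_0$ is the restriction of a set $Z$ of period $q$.

We check that $Z$ is a frame. Because $X$ and $Y$ agree on $[0,w]$, a slot $(k,\varepsilon)$ with $k\le w$ satisfies $(k,\varepsilon)+np\notin X$ if and only if $(w-k,3-\varepsilon)\in X$. So the two slots of $\Omega$ lie on different sides, their positions sum to $w$, and $|Z[0,w]|=w$.

For $w<y<q$ and $0\le k<(N-w)/q$, the difference $\hgt_{X_i}(y+kq)-\hgt_{X_i}(y)$ does not depend on $y$. Both heights have minimum $1$ on this range of $y$, so the difference is zero. Thus every interior pair of holes contains the same number of slots of $X_i$, and this number is determined by $Z$. By the derivation of \eqref{equ:base}, it is one. So $Z$ has $q-1$ slots in each period, and $X_i=\alpha_i\circ Z$ for a ribbon $\alpha_i$. Each $\alpha_i$ has at least three cells, since $P_0$ has at least two closures below $N$.

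The $\alpha_i$ have equally many rows, because the $X_i$ do. By Proposition~\ref{prop:compose}, they are all equivalent, and $\beta\circ Z\sim X$ for every ribbon $\beta\sim\alpha_1$. Finally, $s_0$ is not a hole, as $w<a<q$. So every $\beta\circ Z$ contains $s_0$, and none of their rotations does. The listed diagrams are therefore distinct and make up the class.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Principal minors}

Loewy \cite{Loe86} proved that an irreducible matrix without a cut is determined by its principal minors, up to diagonal similarity and transposition. Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR24} extended this to all irreducible matrices, using partial transpositions at cuts, and related it to Gallai's theorem on comparability graphs. That picture guided our argument, although we use none of these results. Rotation of a diagram plays the role of transposition, and a frame plays the role of a cut.

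\subsection{The remaining cases}

Section~\ref{sec:solutions} places no condition on the ends of a diagram. We use the hypothesis of Theorem~\ref{thm:main} to ensure that $\V(P\cap Q)$ contains regular series, and to provide the gaps in $J$ that lead to \eqref{equ:tails}. If $X$ differs from $X^*$ very near its ends, then forcing $\xi_P=\xi_Q$ can make the determinant of a block vanish. This case includes the staircase equalities of \cite{RSW07}, whose holes lie on the same side. Likewise, a thick portion longer than the period is needed for compositions $D\circ_WE$ in which $D$ is not a ribbon. Neither family is covered here. Our theorem shows that any counterexample to the conjectured description must either have fewer than $50m$ diagonals or differ from its rotation within the first $50m$, where $m$ is least such that the diagram is $m$-thin. We have not tried to optimize the constant.

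\begin{thebibliography}{10}

\bibitem{AsMc11}
S.~H. Assaf and P.~R.~W. McNamara.
\newblock A {P}ieri rule for skew shapes.
\newblock {\em J. Combin. Theory Ser. A}, 118(1):277--290, 2011.

\bibitem{BTW06}
L.~J. Billera, H.~Thomas, and S.~van Willigenburg.
\newblock Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon {S}chur functions.
\newblock {\em Adv. Math.}, 204(1):204--240, 2006.

\bibitem{CGGR24}
A.~Chatterjee, S.~Ghosh, R.~Gurjar, and R.~Raj.
\newblock Characterizing and testing principal minor equivalence of matrices.
\newblock arXiv:2410.01961, 2024.

\bibitem{Dys45}
F.~J. Dyson.
\newblock A theorem on the densities of sets of integers.
\newblock {\em J. London Math. Soc.}, 20:8--14, 1945.

\bibitem{Gut09}
C.~Gutschwager.
\newblock Equality of multiplicity free skew characters.
\newblock {\em J. Algebraic Combin.}, 30:215--232, 2009.

\bibitem{JiLi24}
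E.~Y. Jin and S.~X. Li.
\newblock Towards equivalent thickened ribbon {S}chur functions.
\newblock arXiv:2403.01843, 2024.

\bibitem{LLS11}
T.~Lam, A.~Lauve, and F.~Sottile.
\newblock Skew {L}ittlewood--{R}ichardson rules from {H}opf algebras.
\newblock {\em Int. Math. Res. Not.}, 2011(6):1205--1219, 2011.

\bibitem{Loe86}
R.~Loewy.
\newblock Principal minors and diagonal similarity of matrices.
\newblock {\em Linear Algebra Appl.}, 78:23--64, 1986.

\bibitem{Mac95}
I.~G. Macdonald.
\newblock {\em Symmetric functions and {H}all polynomials}.
\newblock Oxford University Press, second edition, 1995.

\bibitem{McWi09}
P.~R.~W. McNamara and S.~van Willigenburg.
\newblock Towards a combinatorial classification of skew {S}chur functions.
\newblock {\em Trans. Amer. Math. Soc.}, 361(8):4437--4470, 2009.

\bibitem{Ols24}
N.~Olson-Harris.
\newblock {\em Some applications of combinatorial {H}opf algebras to integro-differential equations and symmetric function identities}.
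\newblock PhD thesis, University of Waterloo, 2024.

\bibitem{RSW07}
V.~Reiner, K.~M. Shaw, and S.~van Willigenburg.
\newblock Coincidences among skew {S}chur functions.
\newblock {\em Adv. Math.}, 216(1):118--152, 2007.

\bibitem{Wil05}
S.~van Willigenburg.
\newblock Equality of {S}chur and skew {S}chur functions.
\newblock {\em Ann. Comb.}, 9:355--362, 2005.

\bibitem{Yea17}
K.~Yeats.
\newblock A {H}opf algebraic approach to {S}chur function identities.
\newblock {\em Electron. J. Combin.}, 24(3):Paper 3.10, 2017.

\end{thebibliography}
\end{document}
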